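\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question*}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PAU}{\mathsf{PA}_U}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\upto}{\mathord{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\SSy}{SSy}

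\begin{document}
\title{Escaping Tennenbaum's Theorem with a Natural Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background -- Tennenbaum's Theorem and the Choice of Signature}

By Tennenbaum's theorem (see \cite{kaye}), the only computable model of Peano Arithmetic, $\PA$, is the standard one. The theorem concerns addition and multiplication, but arithmetic can be founded on other primitives. Julia Robinson \cite{robinson} showed that successor and divisibility suffice to define both operations, and Woods \cite{woods} did the same for order and coprimality. The following notion expresses that two theories differ only in their choice of primitives.

\begin{definition}
A \emph{definitional extension} of a theory is obtained by adding new symbols, each with an explicit definition in the old signature. Two theories in disjoint signatures are \emph{definitionally equivalent} if they have a common definitional extension.
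\end{definition}

Tennenbaum's theorem remains true for the signatures of Robinson and Woods (see Proposition \ref{prop:neighbors}). Some natural reducts of nonstandard models can be computable, for instance the divisibility poset \cite{schmerl}, but divisibility alone does not define addition.

In 2022, Pakhomov \cite{pakhomov} constructed a theory that is definitionally equivalent to $\PA$ and has a computable nonstandard model. Maia \cite{maia} recast the argument as a jump inversion theorem, and iterated it to obtain such a theory for $\PA$ plus the true $\Pi_n$ sentences, for each $n$. In the other direction, Lutz and Walsh \cite{lutzwalsh} found a consistent c.e.\ theory for which no change of signature produces a computable model.

The predicates of Pakhomov and Maia are made for the purpose. They are defined by recursion along the cumulative hierarchy, with elements reserved at every level to absorb the mistakes of a priority argument. One could therefore still believe that Tennenbaum's theorem holds for every signature that a number theorist might write down. Following \cite{lutzwalsh}, Maia calls a theory or predicate \emph{natural} if it has been studied outside of logic, and poses the following problem.

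\begin{question*}[{Maia \cite[Question 2]{maia}}]
Can a natural theory be definitionally equivalent to $\PA$ and have a computable nonstandard model?
\end{question*}

\subsection{A Natural Signature and New Results}

We show that this happens for the theory of a single relation from elementary number theory.

\begin{definition}
For positive integers $x,y,z$, let
\[
U(x,y,z)\iff \gcd(x-y,z)=1 .
\]
If $M\vDash\PA$, write $M^+$ for the set of positive elements of $M$, and $\UU(M)$ for the structure $(M^+,U)$. Let $\PAU$ be the c.e.\ theory consisting of the sentences about $U$ that $\PA$ proves, that is, those true in every $\UU(M)$.
\end{definition}

Thus $U(x,y,z)$ says that $x-y$ is invertible modulo $z$. This is the adjacency relation of the \emph{unitary Cayley graph} of $\Z/z\Z$ \cite{klotzsander}. It is also the relation used by Erd\H{o}s and Evans \cite{erdosevans} to represent graphs modulo an integer, which has a literature of its own (see \cite{evansisaaknarayan}). So $U$ is natural in the sense above. We first check that nothing is lost by taking it as the only primitive.

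\begin{thm*}[\ref{thm:defeq}]
The theories $\PAU$ and $\PA$ are definitionally equivalent, and the models of $\PAU$ are exactly the structures $\UU(M)$ for $M\vDash\PA$, up to isomorphism.
\end{thm*}

Call $\UU(M)$ \emph{nonstandard} if $M$ is. Our central result is the following.

\begin{thm*}[\ref{thm:main}]
If $M$ is a $0'$-computable model of $\PA$, then $\UU(M)$ has a computable copy.
\end{thm*}

\begin{cor*}[\ref{cor:answer}]
Every consistent c.e.\ extension of $\PAU$ has a computable nonstandard model.
\end{cor*}

This answers Maia's question. We then prove the converse of Theorem \ref{thm:main}, by showing that addition and multiplication have $\exists\forall$ definitions in terms of $U$. The outcome is a complete description of the computable models.

\begin{thm*}[\ref{thm:exact}]
For a countable $M\vDash\PA$, the following are equivalent: $\UU(M)$ has a computable copy; $\UU(M)$ has a low copy; $M$ has a $0'$-computable copy.
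\end{thm*}

The change of signature is therefore worth exactly one Turing jump. Unlike the higher predicates of \cite{maia}, it does not reach $\PA$ plus the true $\Pi_1$ sentences (Proposition \ref{prop:pi1}).

\subsection{Methods and Related Work}

The usual proof of Tennenbaum's theorem locates the standard primes in a computable model, and then asks which of them divide a given element. The second step is possible with $U$, but the first is not. An existential formula can certify that a prime is large, by exhibiting many numbers that are pairwise incongruent modulo that prime. It cannot certify that a prime is small, because any finite pattern of congruences that occurs modulo a small prime also occurs modulo a large one. We turn this observation into a description of the existential types of $\UU(M)$. The Chinese remainder theorem then supplies the spare elements that Pakhomov had to build by hand. The simplest case of this flexibility is the theorem of \cite{erdosevans} that every finite graph is an induced subgraph of a unitary Cayley graph.

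The priority argument we use (Lemma \ref{lem:criterion}) is a variant of those of Calvert et al.\ \cite[Theorem 2.5]{calvert}, Pakhomov \cite{pakhomov} and Maia \cite{maia}. In particular, describing types by c.e.\ indices is Maia's idea. Our definability arguments belong to the tradition of Woods \cite{woods} and Richard \cite{richard}, to whom we owe the use of Zsigmondy's theorem for identifying prime powers.

Section \ref{sec:converse}, which proves the converse, uses two classical consequences of the upper bound sieve inside models of $\PA$; see Remark \ref{rmk:formal}. Theorem \ref{thm:defeq}, Theorem \ref{thm:main} and Corollary \ref{cor:answer} do not depend on it.

\section{Defining Arithmetic from $U$}

\subsection{Basic Definitions}

Throughout, $M$ is a model of $\PA$. The words ``prime'' and ``integer'' are meant in the sense of $M$, and \emph{$M$-finite} means definable and bounded in $M$. A \emph{prime power} is always greater than $1$. For an integer $d$, let $\supp(d)$ be the set of primes dividing $d$; thus $\supp(0)$ contains every prime. Variables in $U$-formulas range over $M^+$. All our definitions are free of parameters and do not depend on $M$. We will often use that the $\exists\forall$-definable relations are closed under $\land$, $\lor$ and $\exists$.

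\begin{lemma}\label{lem:basic}
In $\UU(M)$:
\begin{enumerate}[label=(\alph*)]
\item $\gcd(x,z)=1$ iff $U(x,z,z)$, and $z=1$ iff $U(z,z,z)$.
\item The set of prime powers is $\forall$-definable.
\item If each of $d,d_1,\dots,d_k$ is a variable or a difference of two variables, then the relation $\supp(d)\subseteq\supp(d_1)\cup\dots\cup\supp(d_k)$ is $\forall$-definable.
\item The relation $y=x+1$ is $\exists\forall$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate.

For (b), we claim that $z\neq1$ is a prime power iff $\neg U(\cdot,\cdot,z)$ is transitive. If $z$ is a power of $p$, this relation is congruence modulo $p$. If $z$ has distinct prime factors $p$ and $q$, choose $x\equiv0\pmod p$ with $x\equiv1\pmod q$. Then $\neg U(z,x,z)$ and $\neg U(x,z+1,z)$, but $U(z,z+1,z)$.

For (c), the inclusion holds iff every $t$ coprime to all the $d_i$ is coprime to $d$. Each of these coprimality statements is atomic.

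For (d), note that $|x-y|=1$ iff $\forall_t\,U(x,y,t)$. Hence $2$ and $3$ are $\exists\forall$-definable, as the neighbor of $1$ and the other neighbor of $2$. Finally, $y=x+1$ iff $|x-y|=1$ and $\neg U(x,i,3)\land\neg U(y,j,3)$ holds for some $(i,j)\in\{(1,2),(2,3),(3,1)\}$.
\end{proof}

\subsection{Definitional Equivalence}

To carry out recursions we need to quantify over $M$-finite relations. The required bounds come from a theorem of St{\o}rmer (see \cite{lehmer}). We recall the proof to make it plain that it works in $\PA$.

\begin{lemma}[St{\o}rmer]\label{lem:stormer}
For each $c\in M^+$, the set $S_c=\{x\in M^+\mid\supp(x)\cup\supp(x+1)\subseteq\supp(c)\}$ is $M$-finite.
\end{lemma}

\begin{proof}
For $x\in S_c$, write $4x(x+1)=DY^2$ with $D$ squarefree. Then $D>1$, $D\mid c$, $\supp(Y)\subseteq\supp(c)$ and $(2x+1)^2-DY^2=1$. It suffices to bound $Y$ for each fixed $D$.

The positive solutions of this Pell equation are given by $X_n+Y_n\sqrt D=(X_1+Y_1\sqrt D)^n$. They satisfy $Y_n\geq2^{n-1}$, $\gcd(Y_m,Y_n)=Y_{\gcd(m,n)}$, and, by the binomial theorem,
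\[
Y_{mn}/Y_n\equiv mX_n^{m-1}\pmod{Y_n^2}.
\]
Suppose that a prime $p$ divides $Y_n$, and let $r$ be least with $p\mid Y_r$. Then $r\mid n$. Applying the congruence to the prime factors of $n/r$ one at a time gives $v_p(Y_n)=v_p(Y_r)+v_p(n/r)$. So if $\supp(Y_n)\subseteq\supp(c)$, then $Y_n\leq An$, where $A$ depends only on $c$ and $D$. This bounds $n$.
\end{proof}

\begin{thm}\label{thm:defeq}
Addition and multiplication are definable in $\UU(M)$, uniformly in $M\vDash\PA$. Consequently $\PAU$ and $\PA$ are definitionally equivalent, and the models of $\PAU$ are exactly the structures $\UU(M)$, up to isomorphism.
\end{thm}

\begin{proof}
Given $c,e,d_1,d_2,d_3\in M^+$, consider the relation
\[
\{(u_1,u_2,u_3)\in S_c^3\mid\text{for some prime }p\mid e,\ u_i\equiv d_i\!\!\pmod p\text{ for }i=1,2,3\}.
\]
By Lemma \ref{lem:basic} these relations form a definable family in $\UU(M)$, where $p$ is represented by any of its powers.

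Every $M$-finite $R\subseteq(M^+)^3$ belongs to the family. Indeed, choose $c$ with $R\subseteq S_c^3$, for instance a large factorial. By Lemma \ref{lem:stormer} we may choose distinct primes $p_r>\max S_c$ for $r\in R$. Let $e$ be their product, and choose $d_i$ with $d_i\equiv r_i\pmod{p_r}$ for all $r=(r_1,r_2,r_3)\in R$.

Now $x+y=z$ iff $(x,y,z)$ belongs to some $R$ in the family with the following property: each member of $R$ either has the form $(a,1,a+1)$, or has the form $(a,b+1,s+1)$ with $(a,b,s)\in R$. For the forward direction take $R=\{(x,b,x+b)\mid1\leq b\leq y\}$, and for the converse use induction on $y$. Multiplication is defined in the same way, using the forms $(a,1,a)$ and $(a,b+1,s+a)$.

To match the domains, transport $U$ to all of $M$ along $x\mapsto x-1$. That is, extend $\PA$ by the definition $U(x,y,z)\leftrightarrow\gcd(x-y,z+1)=1$. The consequences of this theory in the signature $\{U\}$ are exactly $\PAU$. By the above, it defines the arithmetical symbols in terms of $U$. So it is also a definitional extension of $\PAU$, and the remaining claims follow.
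\end{proof}

\section{Escaping Tennenbaum's Theorem with $U$}\label{sec:escape}

In this section $M$ is a nonstandard $0'$-computable model of $\PA$. The MRDP theorem is provable in $\PA$, so every $\Sigma_1$ formula is effectively equivalent to an existential one. Hence the interpretations in $M$ of the primitive recursive functions are uniformly $0'$-computable. Recall that the standard system $\SSy(M)$ consists of the traces on $\N$ of the definable subsets of $M$. It is a Scott set, and each of its members is computable from $M$. See \cite{kaye} for this background.

\subsection{The Standard Cut}

The set of standard elements of $M$ is clearly $0'$-c.e. We need to know that it is $0'$-computable. The argument is of a familiar kind, going back to the work of McAloon \cite{mcaloon} and Lessan (see \cite{enayat}) on definable elements.

\begin{lemma}\label{lem:cut}
The oracle $0'$ can decide whether a given $t\in M$ is standard.
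\end{lemma}

\begin{proof}
Let $K_t$ be the set of $e\in\N$ such that, according to $M$, machine $e$ halts within $t$ steps. If $t$ is standard then $K_t\subseteq0'$, and if $t$ is nonstandard then $K_t\supseteq0'$.

We have $K_t\in\SSy(M)$. On the other hand $0'\notin\SSy(M)$, since a Scott set containing $0'$ contains a set that is not $0'$-computable. So $K_t\neq0'$. It follows that $t$ is nonstandard iff $K_t\setminus0'\neq\emptyset$, which is a $0'$-c.e.\ condition.
\end{proof}

\subsection{A Criterion for Computable Copies}

Let $\mathcal A$ be a structure with domain $\N$ in a finite relational signature, and fix $a_0\in\mathcal A$. By a \emph{tuple} we mean a finite sequence of distinct elements of $\mathcal A$ that begins with $a_0$. Finite structures are taken to have an initial segment of $\N$ as their domain. For a tuple $\vec a$, let $\Ext(\vec a)$ be the set of pairs $(B,\vec b)$ such that $B$ is a finite structure and some embedding $B\to\mathcal A$ sends $\vec b$ to $\vec a$. This set is a version of the existential type of $\vec a$. As usual, $W_e$ is the $e$-th c.e.\ set.

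\begin{lemma}\label{lem:criterion}
Suppose that there are computable functions $\alpha$ and $\beta$, a $0'$-computable function $\nu$, and a partial $0'$-computable function $h$, such that for every tuple $\vec a$:
\begin{enumerate}[label=(\alph*)]
\item $\Ext(\vec a)=W_{\alpha(\nu(\vec a))}$.
\item If $(B,\vec b)\in\Ext(\vec a)$ and $y\in B$ is not in $\vec b$, then $a'=h(\vec a,B,\vec b,y)$ is defined, $\vec aa'$ is a tuple, and
\[
(B,\vec by)\in\Ext(\vec aa')=W_{\beta(\nu(\vec a),B,\vec b,y)}.
\]
\end{enumerate}
Then $\mathcal A$ has a computable copy.
\end{lemma}

The point of (b) is that we can enumerate the type of $\vec aa'$ before we know which element $a'$ is.

\begin{proof}
For $q=(\vec a,B,\vec b,y)$, let $G(q)=(\vec aa'd,\nu(\vec aa'd))$, where $a'=h(q)$ and $d$ is the least element of $\mathcal A$ not in $\vec aa'$. This is a partial $0'$-computable function. Fix a total computable approximation $G_s(q)$ that converges to $G(q)$ whenever the latter is defined.

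We build a computable chain of finite structures $B_0\subseteq B_1\subseteq\cdots$. At each stage $s$ we also keep a finite list of \emph{promises}. Promise $i$ consists of a sequence $\vec b_i$ of distinct elements of $B_s$ and an index $e_i$. If $i$ is even it also carries a \emph{guess} $(\vec a_i,n_i)$, and $e_i=\alpha(n_i)$. If $i$ is odd it also carries a \emph{query} $q_i$. We maintain two conditions:
\begin{itemize}
\item $(B_s,\vec b_i)\in W_{e_i}$ for every promise $i$ on the list;
\item $B_s$ has an element outside $\vec b_i$ for every even promise $i$ on the list.
\end{itemize}
To start, let $B_0$ be a copy of a two-element substructure of $\mathcal A$ containing $a_0$. Promise $0$ consists of the copy of $a_0$, with the correct guess $((a_0),\nu((a_0)))$.

At stage $s$, first look for an even $i>0$ whose guess differs from $G_s(q_{i-1})$. If there is one, delete the least such promise and all later ones. Then let $i$ be the last promise on the list, and act as follows.
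\begin{itemize}
\item Suppose $i$ is even. Let $y$ be the least element of $B_s$ outside $\vec b_i$, and let $e=\beta(n_i,B_s,\vec b_i,y)$. If $(B_s,\vec b_iy)$ enters $W_e$ within $s$ steps, append the promise $(\vec b_iy,e)$ with query $(\vec a_i,B_s,\vec b_i,y)$.
\item Suppose $i$ is odd, and let $(\vec a,n)=G_s(q_i)$. Search for $s$ steps for a finite $B'\supseteq B_s$ and an element $b\in B'$ outside $\vec b_i$ such that $B'$ has an element outside $\vec b_ib$,
\[
(B',\vec b_j)\in W_{e_j}\text{ for all }j\leq i,\qquad\text{and}\qquad(B',\vec b_ib)\in W_{\alpha(n)}.
\]
If these are found, set $B_{s+1}=B'$ and append the promise $(\vec b_ib,\alpha(n))$ with guess $(\vec a,n)$.
\end{itemize}
In all other cases $B_{s+1}=B_s$. Both conditions are preserved.

We show by induction that each position $i$ is eventually held by a permanent promise, and that this promise has $W_{e_i}=\Ext(\vec a_i)$ for a tuple $\vec a_i$ extending the previous ones. For even $i$, its guess will be $(\vec a_i,\nu(\vec a_i))$. All this holds for $i=0$.

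Suppose promise $i$ is permanent and $i$ is even. While it is last on the list, $B_s$ does not change, and $(B_s,\vec b_i)\in\Ext(\vec a_i)$. By (b), promise $i+1$ is eventually appended. It satisfies $W_{e_{i+1}}=\Ext(\vec a_ia')$, where $a'=h(q_{i+1})$. An odd promise is only deleted together with its predecessor, so this one is permanent. Put $\vec a_{i+1}=\vec a_ia'$.

Suppose promise $i$ is permanent and $i$ is odd. Then $G(q_i)=(\vec a_id,\nu(\vec a_id))$ is defined. Once $G_s(q_i)$ has settled, a promise in position $i+1$ is deleted if its guess is wrong, and is permanent otherwise. So if position $i+1$ is never permanently filled, then from some point on promise $i$ is last and $B_s$ is a fixed structure $B$. There is an embedding $B\to\mathcal A$ sending $\vec b_i$ to $\vec a_i$. Enlarge its image so that it contains $d$ and an element outside $\vec a_id$, and pull this back to an extension $B'$ of $B$. Let $b\in B'$ correspond to $d$; it may already lie in $B$. Then $B'$ and $b$ meet all the requirements of the search, which must therefore succeed. This contradiction completes the induction.

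The maps $\vec b_i\mapsto\vec a_i$ given by the permanent promises form a chain of partial isomorphisms from the computable structure $\bigcup_sB_s$ to $\mathcal A$. Their union is total by the choice of $y$, and surjective by the choice of $d$.
\end{proof}

\subsection{Patterns and Plans}

We now describe the existential types of $\UU(M)$. The sets $I$ and $B$ below are finite in the standard sense. We use an extra symbol $*$ as a label for zero.

\begin{definition}
A \emph{pattern} on $I$ is an equivalence relation $E$ on $I\cup\{*\}$, and $|E|$ is its number of classes. The \emph{discrete} pattern $\Delta$ is equality. A pattern is \emph{simple} if it identifies at most one pair of distinct points. If $F$ is a pattern on $B\supseteq I$, then $F\upto I$ is its restriction to $I\cup\{*\}$.

Let $f\colon I\to M^+$ be injective, and put $f(*)=0$. For a prime $p$, the pattern $\pat_p(f)$ identifies $v$ and $w$ iff $f(v)\equiv f(w)\pmod p$. Let $P_E(f)$ be the set of primes $p$ with $\pat_p(f)=E$.
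\end{definition}

Every prime above $\max f(I)$ lies in $P_\Delta(f)$, so $P_E(f)$ is $M$-finite for $E\neq\Delta$. The next lemma says that the patterns of new elements can be prescribed at will, at the cost of some simple patterns at large primes.

\begin{lemma}\label{lem:crt}
Let $I\subseteq B$, let $f\colon I\to M^+$ be injective, and let $L\in M$ be at least $|B|+1$ and at least $\max f(I)$. Let $(F_p)$, indexed by the primes $p\leq L$, be a definable family of patterns on $B$ with $F_p\upto I=\pat_p(f)$ and $|F_p|\leq p$. Then $f$ extends to an injection $g\colon B\to M^+$ such that $\pat_p(g)=F_p$ for $p\leq L$, and $\pat_p(g)$ is simple for $p>L$.
\end{lemma}

\begin{proof}
We add one point at a time. Suppose $g$ is defined on $J\supseteq I$, with pattern $F_p\upto J$ for $p\leq L$ and simple patterns for $p>L$. Let $v\in B\setminus J$ and $L'=\max(L,\max g(J))$. By the Chinese remainder theorem in $M$, choose $g(v)>L'$ with the following residues.
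\begin{itemize}
\item If $p\leq L$ and $F_p$ identifies $v$ with some $w\in J\cup\{*\}$, use the residue of $g(w)$.
\item For every other prime $p\leq L'$, use a residue not taken on $J\cup\{*\}$. One exists because $|F_p|\leq p$ when $p\leq L$, and because $p>|B|+1$ when $p>L$.
\end{itemize}
The patterns are then as required for $p\leq L'$. For $p>L'$ the pattern on $J$ is discrete, so the pattern on $J\cup\{v\}$ is simple.
\end{proof}

Only a small amount of information about the sets $P_E(f)$ will matter.

\begin{definition}
Let $P$ be a nonempty definable set of primes. Let $P[0]$ be its \emph{least} element. For standard $i\geq1$, let $P[i]$ be its $i$-th \emph{largest} element; we put $P[i]=0$ if $P$ has fewer than $i$ elements, and $P[i]=\infty$ if $P$ is unbounded. The \emph{shape} of $P$ is
\[
\sh(P)=\{(i,k)\in\N^2\mid P[i]\geq k\}.
\]
A \emph{name} for $f$ consists of the set $\mathcal E(f)$ of patterns $E$ with $P_E(f)\neq\emptyset$, together with a c.e.\ index for $\sh(P_E(f))$ for each $E\in\mathcal E(f)$.
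\end{definition}

\begin{lemma}\label{lem:names}
Every $f$ has a name, and $0'$ computes one from $f$.
\end{lemma}

\begin{proof}
Using primitive recursive functions of $M$, the oracle finds $\mathcal E(f)$ and the element $P_\Delta(f)[0]$. For $E\neq\Delta$ it also finds the cardinality of $P_E(f)$ and any desired $P_E(f)[i]$. By Lemma \ref{lem:cut} it can tell whether each of these elements is standard, and if so it can find its value.

If $P_E(f)$ is unbounded or has nonstandard cardinality, then its shape contains every $(i,k)$ with $i\geq1$, and only $P_E(f)[0]$ needs to be examined. Otherwise there are only finitely many nonzero values $P_E(f)[i]$ to examine. In both cases we obtain a finite description of the shape.
\end{proof}

A pattern $F$ on $B$ \emph{refutes} a triple $(x,y,z)\in B^3$ if it identifies $x$ with $y$, and $z$ with $*$. For an injection $g\colon B\to M^+$, the definition of $U$ says that
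\begin{equation}\label{eq:refute}
U(g(x),g(y),g(z))\iff\text{no }\pat_p(g)\text{ refutes }(x,y,z).
\end{equation}
If $B$ is a $U$-structure, call a pattern on $B$ \emph{allowed} if it refutes no triple in $U^B$.

For the rest of this subsection, $B$ is a finite $U$-structure, $I\subseteq B$, and $f\colon I\to M^+$ is an injection \emph{with $1$ in its range}. We abbreviate $P_E(f)$ to $P_E$.

\begin{definition}
A \emph{plan} for $B$ over $f$ assigns to each $E\in\mathcal E(f)$ a sequence $F^E_0,\dots,F^E_{r_E}$ of patterns on $B$, with $r_E\in\N$, such that:
\begin{enumerate}[label=(P\arabic*)]
\item each $F^E_i$ is allowed, and $F^E_i\upto I=E$;
\item each triple in $B^3\setminus U^B$ is refuted by some $F^E_i$;
\item $P_E[i]\geq|F^E_i|$ for $0\leq i\leq r_E$, and $P_E[r_E+1]\geq1$;
\item $U^B(x,x,z)$ fails for all $x\in B$ and $z\in B\setminus I$.
\end{enumerate}
\end{definition}

Conditions (P1), (P2) and (P4) are decidable, and (P3) asks for finitely many pairs to belong to the shapes. So the plans can be enumerated from $B$, $I$ and a name for $f$.

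\begin{lemma}\label{lem:necessary}
If $f$ extends to an embedding $g\colon B\to\UU(M)$, then there is a plan for $B$ over $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:refute}, every $\pat_p(g)$ is allowed, and for each triple outside $U^B$ we may choose a prime whose pattern refutes it. Given $E\in\mathcal E(f)$, let $p_0=P_E[0]$, and let $p_1>\dots>p_{r_E}$ be the chosen primes in $P_E\setminus\{p_0\}$. Put $F^E_i=\pat_{p_i}(g)$. Then (P1) and (P2) hold. Condition (P3) holds because $|F^E_i|\leq p_i\leq P_E[i]$ and the $p_i$ are distinct. Finally, $g(z)\neq1$ for $z\notin I$, which gives (P4).
\end{proof}

The next lemma is the heart of the proof. It gives the converse, and it realizes a plan in such a way that the type of one further element can be predicted.

\begin{lemma}\label{lem:realize}
If there is a plan for $B$ over $f$, then $f$ extends to an embedding $g\colon B\to\UU(M)$. Moreover, given $y\in B\setminus I$, we can choose $g$ so that:
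\begin{enumerate}[label=(\alph*)]
\item $g$ is $0'$-computable from $f$, $B$, $y$ and the plan;
\item a name for $g\upto(I\cup\{y\})$ is computable, with no oracle, from $B$, $I$, $y$, the plan, and a name for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B=I$, then the patterns in the plan are exactly the members of $\mathcal E(f)$, so $f$ is an embedding by (P1), (P2) and \eqref{eq:refute}. Assume from now on that $y\in B\setminus I$ is given.

We first observe:
\begin{equation}\label{eq:simple}
\text{every simple pattern $F$ on $B$ with $F\upto I=\Delta$ is allowed.}
\end{equation}
Indeed, if $F$ refutes $(x,x',z)$, then the one pair it identifies is $\{z,*\}$. Hence $z\notin I$ and $x=x'$, and (P4) applies.

Fix once and for all a nonstandard $c\in M$, and let $N$ be the maximum of $c$, $P_\Delta[0]$ and $\max f(I)$. All primes above $N$ lie in $P_\Delta$. We prescribe patterns $F_p$ on $B$ as follows.
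\begin{itemize}
\item If $E\neq\Delta$ and $p=P_E[i]$ with $1\leq i\leq r_E$, let $F_p=F^E_i$.
\item If $p\leq N$ is any other prime, let $F_p=F^E_0$, where $E=\pat_p(f)$.
\item Form a list consisting of $F^\Delta_1,\dots,F^\Delta_{r_\Delta}$ and, for each $v\in I\cup\{*\}$, the simple pattern that identifies $y$ with $v$. Going through the primes above $N$ in order, assign each pattern on the list to $N$ consecutive primes. Let $L$ be the last prime used.
\end{itemize}
By (P1) and \eqref{eq:simple}, each $F_p$ is allowed and restricts to $\pat_p(f)$. We have $|F_p|\leq p$ by (P3) when $p\leq N$, and because $p$ is nonstandard when $p>N$. So Lemma \ref{lem:crt} provides an injection $g$. Its patterns at primes above $L$ are allowed, by \eqref{eq:simple}.

Every pattern of the plan occurs as some $F_p$. In particular $F^E_0$ occurs at $P_E[0]$, since by (P3) the set $P_E$ has more than $r_E$ elements. By (P2) and \eqref{eq:refute}, $g$ is an embedding. The conclusion of Lemma \ref{lem:crt} is a primitive recursive condition on $g$, $f$, $c$ and the standard data, so $0'$ can search for such a $g$. This proves (a).

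For (b), let $I'=I\cup\{y\}$, let $E'$ be a pattern on $I'$, and write $Q=P_{E'}(g\upto I')$ and $E=E'\upto I$. If $E\notin\mathcal E(f)$, then $Q=\emptyset$. Otherwise there are three cases, and the plan tells us which one applies.
\begin{enumerate}[label={Case \arabic*.},leftmargin=*]
\item $E\neq\Delta$ and $F^E_0\upto I'\neq E'$. Let $T$ be the set of $i\in[1,r_E]$ with $F^E_i\upto I'=E'$. Then $Q=\{P_E[i]\mid i\in T\}$, which is empty iff $T$ is. If $T=\{t_1<\dots<t_m\}$ is nonempty, then $Q[0]=P_E[t_m]$, $Q[j]=P_E[t_j]$ for $1\leq j\leq m$, and $Q[j]=0$ for $j>m$.

\item $E\neq\Delta$ and $F^E_0\upto I'=E'$. Let $T$ be the set of $i\in[1,r_E]$ with $F^E_i\upto I'\neq E'$. Then $Q=P_E\setminus\{P_E[i]\mid i\in T\}$. This set is nonempty, and $Q[0]=P_E[0]$. For $j\geq1$ we have $Q[j]=P_E[t]$, where $t$ is the $j$-th positive integer not in $T$.

\item $E=\Delta$. If $E'$ is discrete, then $Q$ is unbounded. If not, $E'$ identifies $y$ with a single $v\in I\cup\{*\}$, and $Q$ contains at least $N$ primes above $N$. Either way, $Q$ is nonempty and $Q[j]>N$ for all standard $j\geq1$. If $F^\Delta_0\upto I'=E'$ then $Q[0]=P_\Delta[0]$, and otherwise $Q[0]>N$.
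\end{enumerate}
In each case we know whether $Q$ is empty. When it is not, we have an effective rule that declares each $Q[j]$ to be zero, or greater than every standard number, or equal to a specified $P_E[t]$. Thus we can enumerate $\sh(Q)$ from $\sh(P_E)$.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{thm:main}
If $M$ is a $0'$-computable model of $\PA$, then $\UU(M)$ has a computable copy.
\end{thm}

\begin{proof}
We may assume that $M$ is nonstandard. Identify $M^+$ with $\N$ by a $0'$-computable bijection. We apply Lemma \ref{lem:criterion} to $\UU(M)$, taking $a_0$ to be the element $1$ of $M$. Regard a tuple $\vec a$ as an injection defined on its set of positions, and let $\nu(\vec a)$ be the name provided by Lemma \ref{lem:names}.

By Lemmas \ref{lem:necessary} and \ref{lem:realize}, $(B,\vec b)\in\Ext(\vec a)$ iff $\vec b$ is a sequence of distinct elements of $B$ of the right length and there is a plan for $B$ over $\vec b\mapsto\vec a$. So $\Ext(\vec a)$ can be enumerated uniformly from \emph{any} name for $\vec a$. This defines $\alpha$.

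Given $(B,\vec b)\in\Ext(\vec a)$ and $y$, take the first plan enumerated from $\nu(\vec a)$, and apply Lemma \ref{lem:realize} to it. Let $h(\vec a,B,\vec b,y)=g(y)$. The embedding $g$ shows that $(B,\vec by)\in\Ext(\vec a\,g(y))$. Let $\beta(\nu(\vec a),B,\vec b,y)$ be an index for the following procedure: wait for that same plan, compute a name $n$ for $\vec a\,g(y)$ by Lemma \ref{lem:realize}(b), and enumerate $W_{\alpha(n)}$. The hypotheses of Lemma \ref{lem:criterion} are now satisfied.
\end{proof}

\begin{corollary}\label{cor:answer}
Every consistent c.e.\ extension of $\PAU$ has a computable nonstandard model.
\end{corollary}

\begin{proof}
Translate the theory into the signature of $\PA$ by Theorem \ref{thm:defeq}. Add a constant $c$ and the axioms $c>n$ for $n\in\N$. The result is c.e.\ and consistent, so the Henkin construction gives it a $0'$-computable model $M$. Apply Theorem \ref{thm:main} to $M$.
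\end{proof}

\section{The Computable Models of $\PAU$}\label{sec:converse}

The definitions in Theorem \ref{thm:defeq} have too many quantifiers to give a converse to Theorem \ref{thm:main}. We now replace them with $\exists\forall$ definitions. The strategy is to add and square prime powers first, and then to reach all numbers by a bounded number of linear steps. Here $M$ is again an arbitrary model of $\PA$.

\subsection{Two Facts about Primes}

\begin{fact}[Schnirelmann, see {\cite[Chapter 7]{nathanson}}]\label{fact:schnirelmann}
There is $C\in\N$ such that every integer greater than $1$ is a sum of at most $C$ primes.
\end{fact}

Let $A_N$ be the set of pairs $(u,v)\in[-N,N]^2$ such that, for some $n$, the numbers $n$, $n+u$, $n+v$, $n+u+v$ are all primes at most $N$.

\begin{fact}\label{fact:density}
There are a rational $\delta>0$ and $N_0\in\N$ such that $|A_N|\geq\delta N^2$ for all $N\geq N_0$.
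\end{fact}

\begin{proof}
We use three standard estimates. The first is Chebyshev's bound $\pi(N)\gg N/\log N$. The second is $\sum_{d\leq x}(d/\varphi(d))^m\ll_m x$. The third is the upper bound sieve \cite[Chapter 2]{halberstamrichert}: if $t_1,\dots,t_k$ are distinct integers and $D=\prod_{i<j}|t_i-t_j|$, then
\[
\#\{1\leq n\leq N\mid n+t_1,\dots,n+t_k\text{ are all prime}\}\ll_k\left(\frac D{\varphi(D)}\right)^k\frac N{\log^kN}.
\]

Let $r(u,v)$ be the number of $n$ witnessing $(u,v)\in A_N$. Let $s(u)$ be the number of $n$ such that $n$ and $n+u$ are primes at most $N$. By the Cauchy--Schwarz inequality,
\[
\sum_{u,v}r(u,v)=\sum_us(u)^2\geq\frac{\pi(N)^4}{2N+1}\gg\frac{N^3}{\log^4N}.
\]

Next, $\sum r(u,v)^2$ counts the pairs $(n,\vec h)$, with $\vec h\in[-N,N]^3$, such that the eight numbers $n+\vec\epsilon\cdot\vec h$, for $\vec\epsilon\in\{0,1\}^3$, are primes at most $N$. The $\vec h$ for which two of the shifts $\vec\epsilon\cdot\vec h$ coincide contribute $O(N^3)$. To the other $\vec h$ we apply the sieve with $k=8$. Here $D$ is a product of $28$ differences $d\leq3N$, and $(D/\varphi(D))^8$ is at most the sum of the $28$ numbers $(d/\varphi(d))^{224}$. Each difference is the absolute value of a nonzero linear form in $\vec h$, so it takes any given value $O(N^2)$ times. Therefore $\sum r(u,v)^2\ll N^4/\log^8N$.

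By Cauchy--Schwarz again, $|A_N|\geq\left(\sum r\right)^2/\sum r^2\gg N^2$.
\end{proof}

\begin{remark}\label{rmk:formal}
Once the constants are fixed, Facts \ref{fact:schnirelmann} and \ref{fact:density} are $\Pi_1$ sentences, and we use them as theorems of $\PA$. Their classical proofs involve only finite combinatorics and elementary estimates for sums and products. These can be carried out in $\mathsf{ACA}_0$, which is conservative over $\PA$ \cite{simpson}. We do not write out this routine formalization. A reader who prefers not to rely on it may add the two sentences as hypotheses on $M$ in Theorems \ref{thm:add}, \ref{thm:mult} and \ref{thm:exact}.
\end{remark}

\subsection{Addition}

We need the following special case of the theorem of Bang and Zsigmondy.

\begin{lemma}\label{lem:zsigmondy}
Let $1<u<v$ be powers of the same prime with $\supp(u-1)=\supp(v-1)$. Then $v=u^2$ and $u\equiv3\pmod4$.
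\end{lemma}

\begin{proof}
We first show that if $e\geq2$, $\ell$ is prime and $\supp(e^\ell-1)=\supp(e-1)$, then $\ell=2$ and $e\equiv3\pmod4$. Let $\Phi=(e^\ell-1)/(e-1)$. Then $\Phi>\ell$ and $\Phi\equiv\ell\pmod{e-1}$. Every prime factor of $\Phi$ divides $e-1$, and hence equals $\ell$. So $\ell^2\mid\Phi$ and $e\equiv1\pmod\ell$. For odd $\ell$, the last congruence implies $\Phi\equiv\ell\pmod{\ell^2}$, a contradiction. So $\ell=2$, and $4$ divides $\Phi=e+1$.

Now write $u=e^m$ and $v=e^n$ with $m<n$ coprime. Then $e-1=\gcd(u-1,v-1)$. Hence $\supp(e^k-1)=\supp(e-1)$ for every $k$ dividing $m$ or $n$. By the first paragraph, neither $m$ nor $n$ has an odd prime factor. Neither is divisible by $4$, by the first paragraph applied to $e^2$. So $m=1$, $n=2$, and $e\equiv3\pmod4$.
\end{proof}

\begin{thm}\label{thm:add}
Addition is $\exists\forall$-definable in $\UU(M)$, uniformly in $M$.
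\end{thm}

\begin{proof}
Let $\mathrm{Step}(x,y,q)$ say that either $q=1$ and $y=x+1$, or else $q\neq3$ is a prime power and
\[
\supp(y-x+i)=\supp(q+i)\quad\text{for }i=-1,0,1.
\]
This is $\exists\forall$-definable by Lemma \ref{lem:basic}, since $y-x-1=y-(x+1)$ and $y-x+1=(y+1)-x$. Clearly $\mathrm{Step}(x,x+q,q)$ holds whenever $q$ is $1$ or a prime other than $3$.

We claim that $\mathrm{Step}(x,y,q)$ implies $y=x+q$. Suppose $q>1$, and let $d=y-x$. Then $d^2$ and $q^2$ are powers of the same prime, and $\supp(d^2-1)=\supp(q^2-1)$. No square is $3$ modulo $4$, so Lemma \ref{lem:zsigmondy} gives $d=\pm q$. If $d=-q$, then $\supp(q+1)=\supp(q-1)$. Since $\gcd(q-1,q+1)\leq2$, this forces $q=3$, which was excluded.

By Fact \ref{fact:schnirelmann}, every element of $M$ is a sum of at most $3C$ terms, each of which is $1$ or a prime other than $3$. Apply this to $y-1$. We find that $x+y=z$ iff, for some $m\leq3C$, there are $q_1,\dots,q_m$ and sequences
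\[
1=y_0,\dots,y_m=y\qquad\text{and}\qquad x+1=z_0,\dots,z_m=z
\]
with $\mathrm{Step}(y_{i-1},y_i,q_i)$ and $\mathrm{Step}(z_{i-1},z_i,q_i)$ for $1\leq i\leq m$.
\end{proof}

\subsection{Multiplication}

\begin{thm}\label{thm:mult}
Multiplication is $\exists\forall$-definable in $\UU(M)$, uniformly in $M$.
\end{thm}

\begin{proof}
Represent integers as differences of positive elements. By Theorem \ref{thm:add}, each linear equation with standard integer coefficients is $\exists\forall$-definable.

Let $q$ be a prime power. Then $w=q^2$ iff
\[
w\neq q,\qquad\supp(w)=\supp(q),\qquad\supp(w-1)=\supp(q-1)\cup\supp(q+1).
\]
Indeed, suppose that these conditions hold and $w\neq q^2$. By Lemma \ref{lem:zsigmondy}, the smaller of $w$ and $q^2$ is $3$ modulo $4$, and the larger is its square. This means that $w^2=q^2$, which is excluded. So squaring is $\exists\forall$-definable on prime powers.

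Let $\mathrm{Par}(u,v,m)$ say that, for some $n$, the numbers $n$, $n+u$, $n+v$, $n+u+v$ are prime powers and
\[
2m=(n+u+v)^2-(n+u)^2-(n+v)^2+n^2.
\]
This relation is $\exists\forall$-definable. It implies $m=uv$, and $\mathrm{Par}(u,v,uv)$ holds for all $(u,v)\in A_N$.

Fix a standard integer $K\geq24/\delta$. We claim that $xy=z$ iff, for some $i,j,k\in[1,K]$, there are integers $u,u',v_1,\dots,v_4,m_1,\dots,m_4$ with
\begin{gather*}
ix=u-u',\qquad jy=v_1-v_2,\qquad ky=v_3-v_4,\\
\mathrm{Par}(u,v_1,m_1),\quad\mathrm{Par}(u,v_2,m_2),\quad\mathrm{Par}(u',v_3,m_3),\quad\mathrm{Par}(u',v_4,m_4),\\
ijk\,z=k(m_1-m_2)-j(m_3-m_4).
\end{gather*}
The first two lines imply that the right side of the third is $jky(u-u')=ijk\,xy$. So it remains to show that the first two lines can be satisfied for all $x,y\in M^+$.

Take $N\geq\max(N_0,Kx,Ky)$. Call an $M$-finite set $Y\subseteq[-N,N]$ \emph{large} if $|Y|\geq\delta N/6$. Suppose $Y$ is large and $t\in\{x,y\}$. The translates $Y,Y+t,\dots,Y+Kt$ lie in $[-N,2N]$, which has at most $4N$ elements, and their sizes add up to more than $4N$. So two of them meet, and $Y-Y$ contains $it$ for some $i\in[1,K]$.

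Let $Y_u=\{v\mid(u,v)\in A_N\}$, and let $Y$ be the set of $u$ such that $Y_u$ is large. By Fact \ref{fact:density},
\[
\delta N^2\leq|A_N|\leq3N|Y|+3N\cdot\delta N/6,
\]
so $Y$ is large. Applying the previous paragraph to $Y$ and $x$ gives $i$ and $u,u'\in Y$. Applying it to $Y_u$ and $y$ gives $j,v_1,v_2$, and applying it to $Y_{u'}$ and $y$ gives $k,v_3,v_4$.
\end{proof}

\begin{thm}\label{thm:exact}
For a countable $M\vDash\PA$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\UU(M)$ has a computable copy;
\item $\UU(M)$ has a low copy;
\item $M$ has a $0'$-computable copy.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} shows that (3) implies (1), and (1) trivially implies (2). In a low copy of $\UU(M)$, every $\exists\forall$-definable relation is $0'$-c.e. By Theorems \ref{thm:add} and \ref{thm:mult}, addition and multiplication on $M^+$ have $0'$-c.e.\ graphs in that copy, and hence are $0'$-computable. Adjoining a zero gives (3).
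\end{proof}

Neither operation has an existential definition valid in all models, since otherwise Corollary \ref{cor:answer} would contradict Tennenbaum's theorem.

\section{Where Tennenbaum's Theorem Survives}

\subsection{More Truths}

\begin{prop}\label{prop:pi1}
If $M$ is a nonstandard model of $\PA$ plus all true $\Pi_1$ sentences, then $\UU(M)$ has no computable copy.
\end{prop}

\begin{proof}
In a computable copy, $0'$ can locate the standard numbers by Lemma \ref{lem:basic}(d). It can then test which standard primes divide a given element, by Lemma \ref{lem:basic}(a). So every set in $\SSy(M)$ is $0'$-computable, and therefore $0'\notin\SSy(M)$. But if $t$ is nonstandard and all true $\Pi_1$ sentences hold in $M$, then the set $K_t\in\SSy(M)$ from the proof of Lemma \ref{lem:cut} equals $0'$.
\end{proof}

\subsection{Nearby Signatures}

Small changes to $U$ bring Tennenbaum's theorem back. We include the short proofs for comparison, and make no claim that these observations are new.

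\begin{prop}\label{prop:neighbors}
Let $M\vDash\PA$ be nonstandard. None of the following structures has a computable copy:
\begin{enumerate}[label=(\alph*)]
\item $M^+$ with successor and either divisibility or coprimality;
\item $M$ with the relation $\gcd(x-y,z)=1$, where $z=0$ is permitted;
\item $M^+$ with the ternary relation $x\equiv y\pmod z$;
\item $M^+$ with order and coprimality.
\end{enumerate}
\end{prop}

\begin{proof}
In each case, divisibility by a given prime is quantifier-free definable. So it suffices to compute, in a supposed computable copy, the terms of standard index in some $M$-finite sequence of distinct primes. This would make every set in $\SSy(M)$ computable, which is impossible. For (a)--(c) we do so by computing the standard numbers. Fix a nonstandard $N$.

Case (a) is immediate. In (b), $\gcd(x-y,0)=1$ says that $|x-y|=1$. In (c), if $x$ is standard, then $x+1$ is the only $y\neq1$ satisfying
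\[
y\equiv1\pmod x,\qquad N!\equiv y\pmod y,\qquad x\equiv N!-1\pmod y.
\]
Indeed, the first condition gives $y>x$, and the other two give $y\mid x+1$.

For (d), choose $A>N$ such that the interval $(A,2A)$ contains distinct primes $q_0,\dots,q_{N+1}$ and $r_0,\dots,r_N$. Choose $Z$ and $Z'$ with $q_nr_n\mid Z+n$ and $r_nq_{n+1}\mid Z'+n$ for all $n\leq N$. Given $q_n$, we find $Z+n$ as the only element of $[Z,Z+N]$ not coprime to $q_n$. We then find $r_n$ as the only element of $(A,2A)$ that is coprime neither to $Z+n$ nor to $r_0\cdots r_N$. The same two steps, with $Z'$ and $q_1\cdots q_{N+1}$, lead from $r_n$ to $q_{n+1}$.
\end{proof}

\section{Further Questions}

Like Pakhomov's predicate, $U$ is ternary. Its third argument serves as a witness that the first two are not consecutive, and we do not see how to do without it.

\begin{question}
Is there a natural \emph{binary} relation that can replace $U$ in Theorem \ref{thm:defeq} and Corollary \ref{cor:answer}?
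\end{question}

By Proposition \ref{prop:pi1}, the relation $U$ only reaches the bottom of the hierarchy constructed in \cite{maia}.

\begin{question}
Is there a natural signature in which $\PA$ plus the true $\Pi_1$ sentences has a computable nonstandard model? What about the true $\Pi_n$ sentences?
\end{question}

Our proof exploits the fact that congruences modulo different primes are independent. Other local conditions have similar independence properties.

\begin{question}
Does Theorem \ref{thm:main} hold for the relation ``$x-y$ is a square modulo $z$''?
\end{question}

Finally, the proof of Lemma \ref{lem:cut} uses that $0'$ is the jump of a set in $\SSy(M)$, so it does not relativize to an arbitrary oracle.

\begin{question}
Let $M$ be a countable model of $\PA$. If $X'$ computes a copy of $M$, must $X$ compute a copy of $\UU(M)$?
\end{question}

\end{document}
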